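\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The real Jacobian conjecture in degree $4$]{A short proof of the real Jacobian conjecture in $\R^2$ when one component has degree at most $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14R15; Secondary: 26C10, 14P99.}
\keywords{Real Jacobian conjecture, global injectivity, level sets, weighted degree}

\begin{abstract}
Braun and Or\'efice-Okamoto proved that a polynomial local diffeomorphism $(p,q):\R^2\to\R^2$ is injective whenever $\deg p\leq 4$. We give a short and self-contained proof of their theorem, with no classification of submersions and no computer algebra. We show that if such a map, of any degree, is not injective, then a certain weighted leading part of $p$ has a multiple root. For $\deg p\leq 4$ this leaves two possibilities. In one of them $p$ has a critical point, and in the other a change of variables lowers the degree of $p$.
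\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $F=(p,q):\R^2\to\R^2$ is a polynomial map satisfying
\begin{equation}\label{jac}
\det DF(x,y)\neq 0\quad\textnormal{for all }(x,y)\in\R^2.
\end{equation}
The \emph{real Jacobian conjecture} predicted that every such map is injective. Pinchuk \cite{Pi} refuted it with an example in which $p$ has degree $10$, and this raised the question of which degrees do force injectivity.

Gwo\'zdziewicz \cite{G1} settled the case in which both components have degree at most $3$, and Braun and dos Santos Filho \cite{BS} removed the restriction on $q$. Braun and Or\'efice-Okamoto \cite{BO} then obtained the theorem below, of which this note gives a new proof.

\begin{theorem}\label{main}
A polynomial map $F=(p,q):\R^2\to\R^2$ that satisfies \eqref{jac} and has $\deg p\leq 4$ is injective, whatever the degree of $q$.
\end{theorem}

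The proof in \cite{BO} relies on \cite{BS} for $\deg p\leq 3$ and has two further parts. The first classifies the quartic submersions with a disconnected level set, by means of nine normal forms and machine calculations of subresultants and discriminants. The second shows that none of the four resulting families admits a polynomial $q$ satisfying \eqref{jac}. Gwo\'zdziewicz \cite{G2} found a much simpler argument for the second part, but the classification was still needed. The bound was later raised to $5$ in \cite{BFO} (see also \cite{G3}) and to $6$ in \cite{BFGO}, where a counterexample with $\deg p=7$ is also constructed. The papers \cite{G3} and \cite{BFGO} quote Theorem \ref{main} as known. Both examine lists of Newton polygons, and the second also uses an index formula at infinity, the Poincar\'e compactification and a separate theorem on polynomials that are quadratic in one variable.

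Our strategy is to let the failure of injectivity select the coordinates and a single edge of the Newton polygon of $p$, so that the rest of the polygon never has to be examined. To state this precisely we use the following definition.

\begin{definition}\label{def:lead}
Given a rational number $r$, the \emph{weight} of $x^iy^j$ is $i+rj$. For a nonzero polynomial $h=\sum h_{ij}x^iy^j$, we put
$$
d_r(h)=\max\{i+rj\ |\ h_{ij}\neq 0\},\qquad
L_r(h)(s)=\sum_{i+rj=d_r(h)}h_{ij}s^j .
$$
Distinct monomials of equal weight have distinct exponents $j$, so $L_r(h)$ is a nonzero polynomial in $s$, with one term for each monomial of $h$ of highest weight.
\end{definition}

\begin{theorem}\label{root}
Let $F=(p,q)$ be a polynomial map of any degree that satisfies \eqref{jac} and is not injective. After an affine change of coordinates in the source and the addition of a constant to $p$, there is a rational number $r<1$, $r\neq 0$, such that $L_r(p)$ has a nonzero real multiple root.
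\end{theorem}

When $\deg p\leq 4$, this forces the part of $p$ of highest weight to be a constant multiple of $(xy-b)^2$ or of $(y^2-b^2x)^2$, and each is excluded in a few lines. The degrees below $4$ need no separate treatment. The only tools in the whole proof are calculus and the basic properties of the flow of a vector field.

Several ingredients come from earlier work, although no result of that work is assumed. Lemma \ref{arcs} is a weak form of the known existence of half-Reeb components \cite{BS,BST}. The observation that $q$ is bounded on level arcs of $p$ whose end points stay in a bounded set is the key idea of \cite{G2}. The study of level sets at infinity through the curve $\partial p/\partial y=0$ is classical, see for instance \cite{CP}. The remark that the monomial $x$ must occur in $p$ or in $q$, and both devices of Section \ref{section_main} (a critical point on an axis and a quadratic substitution), appear in \cite{G3}. The closest known statement to Theorem \ref{root} is that a polynomial submersion has connected level sets if its Newton polygon meets both axes away from the origin and it is nondegenerate on all outer edges, see \cite{G3,BFGO}. Theorem \ref{root} uses $q$ to dispense with the condition on the axes, and it excludes the weights $r=0$ and $r=1$. These two differences are what remove the lists of cases.

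Section \ref{section_level} constructs level arcs of $p$ that reach arbitrarily far, and coordinates adapted to them. Theorem \ref{root} is proved in Section \ref{section_root}, and Theorem \ref{main} in Section \ref{section_main}.

\section{Arcs in the level sets}\label{section_level}

We write $p_x$, $p_y$ for partial derivatives, and call the connected components of the level sets of $p$ \emph{leaves}. The vector field $(-p_y,p_x)/\det DF$ has no zeros, its orbits are the leaves, and its local flow $\varphi_t$ satisfies
\begin{equation}\label{flow}
p(\varphi_t(u))=p(u),\qquad q(\varphi_t(u))=q(u)+t.
\end{equation}
Thus $q$ maps each leaf homeomorphically onto an open interval. By an \emph{arc} we mean the compact piece of a leaf between two of its points. Every arc $\Gamma$ has the following properties.
\begin{itemize}
\item[(A)] The values of $q$ on $\Gamma$ lie between its values at the end points of $\Gamma$.
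\item[(B)] A connected subset of a level set of $p$ that meets $\Gamma$ and avoids its end points is contained in $\Gamma$.
\end{itemize}

\begin{lemma}\label{arcs}
If $F$ is not injective, there are a compact line segment $S$, real numbers $c_n\to c\in\R$ with $c_n\neq c$, and arcs $\Gamma_n\subset p^{-1}\{c_n\}$ with end points in $S$, such that $\max_{z\in\Gamma_n}|z|\to\infty$.
\end{lemma}

\begin{proof}
Let $S$ be the segment joining two distinct points with the same image under $F$. By \eqref{flow} these points lie on different leaves, so the set
$$
Z=\{(u,v)\in S\times S\ |\ p(u)=p(v),\ u\textnormal{ and }v\textnormal{ lie on different leaves}\}
$$
is not empty.

\emph{We claim that $Z$ is closed.} Otherwise there are $(u_n,v_n)\in Z$ converging to a pair $(u,v)$ of points of the same leaf. Put $t_n=q(v_n)-q(u_n)$. For large $n$ the point $\varphi_{t_n}(u_n)$ is defined, and it tends to $\varphi_{q(v)-q(u)}(u)=v$. By \eqref{flow} it has the same image under $F$ as $v_n$. Since $F$ is injective near $v$, we get $\varphi_{t_n}(u_n)=v_n$ for large $n$, contradicting $(u_n,v_n)\in Z$.

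Hence we can choose $(u,v)\in Z$ with $|u-v|$ minimal. Let $c=p(u)$. No point $w$ strictly between $u$ and $v$ has $p(w)=c$, since otherwise $(u,w)$ or $(w,v)$ would belong to $Z$. By the intermediate value theorem there are points $u_n\to u$ and $v_n\to v$, strictly between $u$ and $v$, with $p(u_n)=p(v_n)=c_n\neq c$. By minimality, $u_n$ and $v_n$ lie on the same leaf. Let $\Gamma_n$ be the arc joining them.

Suppose that infinitely many $\Gamma_n$ lie in one compact set. By continuity of the flow, $\varphi_t(u)$ remains in that set for $t$ between $0$ and $\tau=q(v)-q(u)$, as long as it is defined. It is therefore defined at $t=\tau$, and
$$
\varphi_\tau(u)=\lim\varphi_{q(v_n)-q(u_n)}(u_n)=\lim v_n=v.
$$
This contradicts $(u,v)\in Z$.
\end{proof}

\begin{lemma}\label{tips}
Let $\Gamma_n$ be as in Lemma \ref{arcs}. After an affine change of coordinates and passage to a subsequence, there are points $z_n=(x_n,y_n)\in\Gamma_n$, a rational number $r<1$, $r\neq 0$, and a real number $b\neq 0$ such that
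$$
p_y(z_n)=0,\qquad x_n\to+\infty,\qquad y_n/x_n^r\to b.
$$
\end{lemma}

\begin{proof}
We pass to subsequences freely. Let $z_n$ be a point of $\Gamma_n$ where $\max\{|x|,|y|\}$ is largest. Exchanging the coordinates and changing a sign if necessary, we have $|y_n|\leq x_n\to+\infty$. For large $n$, the point $z_n$ is not an end point of $\Gamma_n$, and $x|_{\Gamma_n}$ has a maximum there. So the tangent to $\Gamma_n$ at $z_n$ is vertical, that is, $p_y(z_n)=0$.

The changes of coordinates $(x,y)\mapsto(x,y-\lambda x-\mu)$ preserve the numbers $x_n$ and the condition $p_y(z_n)=0$. Since $y_n/x_n$ is bounded, a choice of $\lambda$ makes it tend to $0$. If $y_n$ then has a convergent subsequence, a choice of $\mu$ makes its limit $0$. Thus we may assume that
\begin{equation}\label{normal}
y_n/x_n\to 0,\qquad\textnormal{and either } y_n\to 0\textnormal{ or }|y_n|\to\infty.
\end{equation}

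The polynomial $p(x,0)-c$ cannot take nonzero values tending to $0$ along a sequence tending to infinity. Hence $p(x_n,0)\neq c_n=p(x_n,y_n)$ for large $n$. It follows that $y_n\neq 0$ and that $p_y$ is not the zero polynomial.

We finish with Newton's argument. Let $m_1,\ldots,m_N$ be the nonzero terms of $p_y$. None of them vanishes at $z_n$. We may assume that $|m_l(z_n)|\leq|m_1(z_n)|$ for all $l$ and $n$, and that each ratio $m_l(z_n)/m_1(z_n)$ converges. Since $p_y(z_n)=0$, the limits with $l\geq 2$ add up to $-1$, so one of them is not zero. Hence $x_n^iy_n^j$ has a finite nonzero limit for some $(i,j)\in\Z^2\setminus\{(0,0)\}$, and $j\neq 0$ because $x_n\to\infty$. Taking $r=-i/j$ and all $y_n$ of the same sign, we obtain $y_n/x_n^r\to b\neq 0$. Finally, \eqref{normal} gives $r<1$ and $r\neq 0$.
\end{proof}

\section{The proof of Theorem \ref{root}}\label{section_root}

We keep the coordinates and the notation of Lemmas \ref{arcs} and \ref{tips}, and subtract $c$ from $p$, so that $c_n\to 0$. Put $d=d_r(p)$, $f=L_r(p)$ and $s_n=y_n/x_n^r$, so that $s_n\to b$. We will show that $f(b)=f'(b)=0$.

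For $x>0$ define $P(x,s)=p(x,sx^r)$. Grouping the monomials of $p$ by weight, we get
\begin{equation}\label{expansion}
P(x,s)=x^df(s)+\sum_{w<d}x^wf_w(s),
\end{equation}
where the sum is finite and the $f_w$ are polynomials. We have $P_s(x_n,s_n)=x_n^rp_y(z_n)=0$. Dividing by $x_n^d$ and letting $n\to\infty$ gives $f'(b)=0$.

Suppose that $f(b)\neq 0$. Replacing $p$ by $-p$ if necessary, we assume $f(b)>0$. Since
$$
c_n=P(x_n,s_n)=x_n^d\big(f(b)+o(1)\big)
$$
tends to $0$, we have $d<0$, and $c_n>0$ for large $n$.

\emph{We claim that $d_r(q)\leq 0$.} Let $I$ be a compact interval, with $b$ in its interior, on which $f>0$. By \eqref{expansion}, $x^{-d}P\to f$ and $x^{1-d}P_x\to d\cdot f$ uniformly on $I$ as $x\to\infty$. So there is $R>0$ such that $S\subset\{x<R\}$ and
$$
P>0,\quad P_x<0\qquad\textnormal{on }[R,\infty)\times I.
$$
For each $s\in I$, the function $P(\cdot,s)$ thus decreases strictly to $0$ on $[R,\infty)$. Take $n$ so large that $0<c_n<\min_{s\in I}P(R,s)$, $x_n>R$ and $s_n\in I$. For each $s\in I$, the equation $P(x,s)=c_n$ has exactly one solution $x=\xi_n(s)>R$. The function $\xi_n$ is continuous by the implicit function theorem, and $\xi_n(s_n)=x_n$. Therefore the curve
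$$
C_n=\big\{\big(\xi_n(s),\,s\,\xi_n(s)^r\big)\ |\ s\in I\big\}
$$
is a connected subset of $p^{-1}\{c_n\}$ that contains $z_n$ and does not meet $S$. By (B), $C_n\subset\Gamma_n$. By (A), $|q|\leq\max_S|q|$ on $C_n$.

Now fix $s\in I$ with $L_r(q)(s)\neq 0$. Since $P(\cdot,s)$ is positive on $[R,\infty)$ and $c_n\to 0$, we have $\xi_n(s)\to\infty$. Expanding $q$ as in \eqref{expansion}, we find
$$
q\big(\xi_n(s),\,s\,\xi_n(s)^r\big)=\xi_n(s)^{d_r(q)}\big(L_r(q)(s)+o(1)\big).
$$
The left side is bounded, which proves the claim.

The monomial $x$ has weight $1$, while $d_r(p)<0$ and $d_r(q)\leq 0$. So it occurs in neither $p$ nor $q$, that is, $p_x(0,0)=q_x(0,0)=0$. This contradicts \eqref{jac}. Hence $f(b)=0$, and $b\neq 0$ is a multiple root of $L_r(p)$. \qed

\section{Proof of Theorem \ref{main}}\label{section_main}

Suppose the theorem is false, and choose a counterexample $F=(p,q)$ with $\deg p$ as small as possible. The changes allowed in Theorem \ref{root} preserve this degree. So we may assume that $L_r(p)$ has a real multiple root $b\neq 0$, where $r=k/m$ is in lowest terms, $m>0$, $k<m$ and $k\neq 0$. Write $p=\sum a_{ij}x^iy^j$.

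The nonzero roots of a polynomial in $s$ with one or two terms are simple. Hence $L_r(p)$ has at least three terms, and the line $i+rj=d_r(p)$ contains at least three lattice points of the triangle $i\geq 0$, $j\geq 0$, $i+j\leq 4$. By convexity, the triangle contains three consecutive lattice points of this line, say
$$
(i_0,j_0),\qquad(i_0-k,\,j_0+m),\qquad(i_0-2k,\,j_0+2m).
$$
In particular,
\begin{equation}\label{count}
i_0\geq 0,\quad j_0\geq 0,\quad i_0-2k\geq 0,\qquad(i_0-2k)+j_0+2m\leq 4.
\end{equation}

\subsection{Case $k<0$}
Here \eqref{count} forces $k=-1$, $m=1$ and $i_0=j_0=0$. So $r=-1$, $d_r(p)=0$ and $L_r(p)=a_{00}+a_{11}s+a_{22}s^2$, with all three coefficients nonzero. Every monomial $x^iy^j$ of $p$ has $i\leq j$, and therefore
$$
p=a_{00}+(a_{01}+a_{11}x)y+y^2h(x,y)
$$
for some polynomial $h$. Then $\nabla p$ vanishes at $(-a_{01}/a_{11},0)$, contradicting \eqref{jac}.

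\subsection{Case $k>0$}
Here $m\geq 2$, and \eqref{count} forces $m=2$, $k=1$ and $(i_0,j_0)=(2,0)$. So $r=1/2$, $d_r(p)=2$ and $L_r(p)=a_{20}+a_{12}s^2+a_{04}s^4$, with $a_{04}\neq 0$. This even polynomial has the multiple roots $\pm b$, so it equals $a_{04}(s^2-b^2)^2$. Hence $p$ has degree $4$ and
$$
p=a_{04}(y^2-b^2x)^2+\sum_{2i+j\leq 3}a_{ij}x^iy^j.
$$
The map $T(x,y)=(x+y^2/b^2,\,y)$ is a polynomial bijection of $\R^2$ with Jacobian determinant $1$. Thus $F\circ T$ satisfies \eqref{jac} and is not injective. But its first component,
$$
p\circ T=a_{04}b^4x^2+\sum_{2i+j\leq 3}a_{ij}(x+y^2/b^2)^iy^j,
$$
has degree at most $3$. This contradicts the choice of $F$ and completes the proof. \qed

\begin{remark}
The bound on the degree was used only in this section. In degree $5$ the same count allows further parts of highest weight, such as $x(xy-b)^2$ and $y(xy-b)^2$, which need other arguments. We do not claim a new proof of the results of \cite{BFO,BFGO} in degrees $5$ and $6$.
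\end{remark}

\end{document}
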